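\documentclass{scrartcl}

\usepackage[british]{babel}
\usepackage[symbol,perpage]{footmisc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{exa}{Example}

\def\Z{\mathbb{Z}}
\def\U{\mathcal{U}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Adjoint functors and chromatic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A functor~$\Psi$ on digraphs \emph{respects chromatic numbers} if
$\chi(\Psi G)$ tends to infinity with~$\chi(G)$. The standard example is the
arc graph~$\delta$. We prove that among the right adjoints defined by finite
patterns it is essentially the only one: $\Psi$~respects chromatic numbers if
and only if a fixed walk power of a fixed iterate~$\delta^nG$ admits a
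homomorphism to~$\Psi G$ for every~$G$. This can be decided from the pattern
in polynomial time. If $\Psi$ creates no loops, the condition says that
$\delta^nG\to\Psi G$ for all~$G$, up to reversing all arcs. This solves a
problem of Foniok and Tardif: the answer is positive for such functors, up to
reversal, and negative for arbitrary adjoints of the homomorphism order.

The main step is the construction of digraphs of arbitrarily large chromatic
number whose product with their own reverse is $3$-colourable. The same can be
achieved for the product of any two distinct nonzero walk powers of a single
digraph.
\end{abstract}

\section{Introduction}

Our starting point is the \emph{arc graph}~$\delta G$ of a digraph~$G$. Its
vertices are the arcs of~$G$, and its arcs are the pairs of consecutive arcs.
Foniok and Tardif~\cite{FT:Tree} proved that $\delta$ preserves tree duality,
and that it shares this property with every functor defined by a pattern.

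A \emph{pattern} $\{P,(Q,q_1,q_2)\}$ consists of two finite digraphs and two
homomorphisms $q_1,q_2:P\to Q$. It defines a functor~$\Psi$ as follows. The
vertices of~$\Psi G$ are the homomorphisms $P\to G$, and every homomorphism
$g:Q\to G$ \emph{witnesses} an arc from $g\circ q_1$ to $g\circ q_2$. By a
theorem of Pultr~\cite{Pul}, patterns describe the right adjoints in the
category of digraphs. Their functors are known as central Pultr functors and,
in constraint satisfaction, as pp-constructions.

The arc graph has a second useful property: $\chi(\delta G)$ is about
$\log_2\chi(G)$ for every~$G$~\cite{HE}. This underlies the work of Poljak and
R\"odl on colourings of products~\cite{PR}, as well as hardness results for
approximate graph colouring~\cite{KOWZ}. Is it, too, a general phenomenon? Let
us say that $\Psi$ \emph{respects chromatic numbers} if for every~$c$ there is
a~$k$ such that $\chi(G)>k$ implies $\chi(\Psi G)>c$. In a later paper, Foniok
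and Tardif observed that the iterates of~$\delta$ are essentially the only
right adjoints known to act on chromatic numbers in a non-trivial and
predictable way. They posed the following problem~\cite[Section~3.2]{FT:Thin}.
Let $R$ be a right adjoint such that $\chi(RG)$ lies between two unbounded
functions of~$\chi(G)$. Must there be an~$n$ such that $\delta^nG\to RG$ for
all digraphs~$G$?\footnote{We write $G\to H$ if there is a homomorphism
from~$G$ to~$H$.}

We determine all patterns that respect chromatic numbers. For an integer~$s$,
the \emph{power}~$G^{(s)}$ has the same vertices as~$G$. For $s\ge0$ it has an
arc $(u,v)$ whenever $G$ has a directed walk with $s$ arcs from~$u$ to~$v$,
and $G^{(-s)}$ is obtained from~$G^{(s)}$ by reversing all arcs. Our main
result, Theorem~\ref{thm:main}, states that $\Psi$ respects chromatic numbers
if and only if there are integers $n\ge0$ and~$m$ such that
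\[(\delta^nG)^{(m)}\to\Psi G\qquad\text{for every digraph~$G$,}\]
and it gives a polynomial-time test for this condition. Thus there is a gap:
either $\chi(\Psi G)$ is bounded on digraphs of arbitrarily large chromatic
number, or it is at least a fixed iterated logarithm of~$\chi(G)$. If $\Psi$
creates no loops, then $m=\pm1$, which answers the question above for
patterns. The sign cannot be dispensed with. The question was asked for the
wider class of adjoints of the homomorphism order, and we show that there the
answer is negative even if reversal is allowed. We also obtain the
corresponding classification for undirected graphs.

The difficulty is already present in the functor $G\mapsto G\times G^{(-1)}$.
The weak Hedetniemi conjecture asserted that a product of two graphs of large
chromatic number has large chromatic number; it would imply that this functor
respects chromatic numbers. Following Shitov's counterexample to Hedetniemi's
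conjecture itself~\cite{Shi} (see~\cite{Zhu} for a survey),
Raanes~\cite{Raa} recently refuted the weak conjecture by finding graphs of
arbitrarily large chromatic number with a $4$-colourable product. His theorem
is the closest earlier result, but it does not decide our problem, because our
two factors cannot be chosen separately. For instance, the diagonal shows that
$\chi(G\times G^{(-1)})=\chi(G)$ for every undirected graph~$G$. We construct a
single digraph of large chromatic number for which the products
$G^{(a)}\times G^{(b)}$, $a\ne b$, have bounded chromatic number
(Theorem~\ref{thm:constr}). Apart from the value of the constant, this implies
Raanes's theorem. Other earlier work deals with particular functors, such as
interleaved adjoints~\cite{FNT}, or with particular arguments, such as
transitive tournaments~\cite{AKRR}.

The construction combines several known ideas. Each vertex carries a colouring
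of the vertices that precede it, as in Hajnal's uncountable
counterexample to Hedetniemi's conjecture~\cite{Haj}. The underlying digraph
records all plays of an on-line colouring game on forests. This device goes
back to Burling's graphs~\cite{Bur} and to the on-line lower bounds
in~\cite{GL}, and it was developed by Krawczyk and Walczak~\cite{KW}. The only
substantial result that we quote in the proof of the main theorem is Dold's
version of the Borsuk--Ulam theorem. For basic notions concerning
homomorphisms we refer to~\cite{HN}.

\section{Arc graphs, powers and roots}
\label{sec:arc}

Digraphs are finite. They may be empty, and they may have loops, in which case
their chromatic number is infinite. A \emph{graph} is a symmetric digraph. The
\emph{algebraic length} of an oriented walk is the number of arcs it traverses
forwards minus the number it traverses backwards. We put
$[k]=\{1,\dots,k\}$.

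We use three elementary facts without comment. A digraph that has no directed
walk with $t$ arcs is $t$-colourable. If the vertices of a digraph are split
into classes, then its chromatic number is at most the sum of the chromatic
numbers of the classes. If its arcs are split into classes, then it is at most
their product.

We identify the vertices of~$\delta^nG$ with the directed walks of~$G$ that
have $n$ arcs. Every directed walk $(w_0,\dots,w_{n+1})$ then gives an arc from
$(w_0,\dots,w_n)$ to $(w_1,\dots,w_{n+1})$. The first inequality below is the
classical one~\cite{HE}.

\begin{lemma}
\label{lem:log}
For every digraph~$G$ and every $s\ne0$,
\[\chi(G)\le 2^{\chi(\delta G)}\qquad\text{and}\qquad
\chi(\delta^{|s|-1}G)\le\chi(G^{(s)})^{|s|}.\]
Consequently the functor $G\mapsto(\delta^nG)^{(m)}$ respects chromatic
numbers for all $n\ge0$ and $m\in\Z$.
\end{lemma}

\begin{proof}
Given a colouring of~$\delta G$, assign to each vertex of~$G$ the set of
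colours of the arcs leaving it. The colour of an arc $(u,v)$ belongs to the
set of~$u$ and not to that of~$v$. Given a colouring of~$G^{(s)}$, assign to
each walk with $|s|$ vertices the sequence of its colours. If two adjacent
walks had the same sequence, then some directed walk with $|s|$ arcs would be
monochromatic, although its ends are adjacent in~$G^{(s)}$.

The last assertion follows for $m\ne0$. If $\chi(G)>n$, then $\delta^nG$ is
non-empty, and so $(\delta^nG)^{(0)}$ has a loop.
\end{proof}

Passing to an iterated arc graph straightens short oriented walks. We write a
vertex of~$\delta^{2\lambda}G$ as $w=(w_{-\lambda},\dots,w_\lambda)$ and call
$w_0$ its \emph{middle}.

\begin{lemma}
\label{lem:middle}
Suppose that $\delta^{2\lambda}G$ has an oriented walk from~$w$ to~$w'$ with
at most $\lambda$ arcs and with algebraic length~$s$. Then $(w_0,w'_0)$ is an
arc of~$G^{(s)}$.
\end{lemma}

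\begin{proof}
By induction on the number~$t$ of arcs of the walk, $w'_i=w_{i+s}$ whenever
$|i|\le\lambda-t$. In particular $w'_0=w_s$.
\end{proof}

For $j\ge1$, the \emph{$j$-th root}~$\rho_jG$ has vertex set~$V(G)^j$. It has
an arc from $(v_0,\dots,v_{j-1})$ to $(v_1,\dots,v_j)$ whenever $(v_0,v_j)$ is
an arc of~$G$. We shall see that roots and products of powers are the only
obstacles to respecting chromatic numbers. The following theorem shows that
they are indeed obstacles.

\begin{theorem}
\label{thm:constr}
For every $\lambda\ge1$ there is a constant~$C$ with the following property.
For every~$k$ there is an acyclic digraph~$G$ with $\chi(G)>k$ such that
\begin{itemize}
\item[(i)] $\chi(\rho_j(G^{(s)}))\le C$ whenever $1\le j\le\lambda$,
$|s|\le\lambda$ and $j$ does not divide~$s$;
\item[(ii)] $\chi(G^{(a)}\times G^{(b)})\le C$ whenever $a$ and~$b$ are
distinct nonzero integers with $|a|,|b|\le\lambda$.
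\end{itemize}
\end{theorem}

The proof occupies Sections~\ref{sec:stack}--\ref{sec:lower}. First we note a
consequence.

\begin{cor}
\label{cor:three}
Let $a$ and~$b$ be distinct nonzero integers. There are acyclic digraphs~$G$
of arbitrarily large chromatic number such that $G^{(a)}\times G^{(b)}$ is
$3$-colourable.
\end{cor}

\begin{proof}
It is known that for every~$C$ there is an $r\ge1$ with $\delta^rK_C\to K_3$
(see~\cite{Pol}). Indeed, $\delta K_C\to K_t$ if
$C\le\binom{t}{\lfloor t/2\rfloor}$~\cite{HE}, which reduces the claim to
$C=4$. A vertex $(x,y,z)$ of~$\delta^2K_4$ can then be coloured by~$y$ if
$y\ne4$, and by an element of $[3]\setminus\{x,z\}$ otherwise.

Take $C$ and~$G$ from Theorem~\ref{thm:constr} with
$\lambda=\max\{|a|,|b|\}$, and let $G'=\delta^{2r\lambda}G$. The mapping
$w\mapsto(w_0,w_a,\dots,w_{ra})$ is a homomorphism from~$G'^{(a)}$
to~$\delta^r(G^{(a)})$, and similarly for~$b$. As $\delta$ commutes with
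products, $G'^{(a)}\times G'^{(b)}\to\delta^rK_C\to K_3$. By
Lemma~\ref{lem:log}, $\chi(G')$ tends to infinity with~$\chi(G)$.
\end{proof}

\begin{exa}
Take $G$ from Theorem~\ref{thm:constr} with $\lambda=2$. The underlying graphs
of~$G$ and~$G^{(2)}$ both have large chromatic number. Every edge of their
product comes from $G\times G^{(2)}$ or from $G\times G^{(-2)}$, so the product
is $C^2$-colourable. In this way we recover the failure of the weak Hedetniemi
conjecture, though not the optimal constant~$4$ of~\cite{Raa}.
\end{exa}

\section{Stack digraphs}
\label{sec:stack}

In this section and the next two, we work with digraphs whose vertices are
positive integers and whose arcs $(u,v)$ satisfy $u<v$. For a vertex~$v$ of
such a digraph, let $T(v)$ be the set of vertices from which $v$ can be
reached by a directed path, including~$v$ itself. Put $\mu(v)=\min T(v)$.

A \emph{stack forest} is a digraph~$F$ of this kind in which every vertex has
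at most one out-neighbour and every set~$T(v)$ is an interval
of~$V(F)$.\footnote{That is, $T(v)$ contains every vertex of~$F$ that lies
between two of its elements.} A \emph{root} is a vertex with no out-neighbour.
The sets~$T(r)$, where $r$ is a root, are the \emph{trees} of~$F$; they
partition $V(F)$ into intervals. If $F$ has $h$ roots and $0\le i\le h$, we
obtain a larger stack forest by adding a new largest vertex, with arcs to it
from the $i$ largest roots.

A \emph{stack digraph} is a digraph~$B$ together with a partial
order~$\preceq$ on~$V(B)$ that satisfies the three conditions below. If
$u\preceq v$, we call $u$ an \emph{ancestor} of~$v$ and $v$ a
\emph{descendant} of~$u$.
\begin{itemize}
\item The descendants of any vertex~$u$ form an interval of~$V(B)$ with least
element~$u$.
\item If $(u,v)$ is an arc, then $u\prec v$.
\item The ancestors of any vertex~$v$ induce a stack forest~$F_v$.
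\end{itemize}
By the first condition, the ancestors of~$v$ form a chain. Thus $\preceq$ is
the ancestor relation of a rooted forest numbered in depth-first order, and
each branch of this forest carries a stack forest. All directed paths ending
at~$v$ lie in~$F_v$. In particular $T(v)$ is the last tree of~$F_v$, and for
$u\in T(v)$ the directed path from~$u$ to~$v$ is unique. We denote its length
by $\dist(u,v)$.

Two long directed paths of a stack digraph cannot interlace unless they merge.
This is enough to colour roots.

\begin{lemma}
\label{lem:root}
Let $B$ be a stack digraph, and suppose that $j\ge1$ does not divide~$s$. Then
$\chi(\rho_j(B^{(s)}))\le(|s|+3)(2j-1)$.
\end{lemma}

\begin{proof}
We have $j\ge2$ and $s\ne0$. Reading tuples backwards turns
$\rho_j(B^{(-s)})$ into the reverse of~$\rho_j(B^{(s)})$, so we may assume
that $s>0$.

Give a pair $(u,v)$ the \emph{kind}~$\ell$ if $u\in T(v)$ and
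$\dist(u,v)=\ell\le s$. Give the remaining pairs the kind~$+$ if $u<v$, and
the kind~$-$ if $u>v$. Split the vertices $(v_0,\dots,v_{j-1})$ into $s+3$
classes according to the kind of $(v_0,v_1)$. It suffices to show that no
class contains a directed walk with $2j$ vertices.

Such a walk would give vertices $v_0,\dots,v_{2j}$ of~$B$ for which all the
pairs $(v_t,v_{t+1})$ have the same kind and
\[\dist(v_0,v_j)=\dist(v_1,v_{j+1})=\dist(v_j,v_{2j})=s.\]
The kind is not~$-$, because $v_0<v_j$. It is not a number~$\ell$, because
then $j\ell=s$. So it is~$+$, and $v_0<v_1<v_j<v_{j+1}<v_{2j}$. Since $v_{2j}$
is a descendant of~$v_j$, so is~$v_{j+1}$. Hence $v_0$, $v_1$ and~$v_j$ all
lie in the stack forest~$F_{v_{j+1}}$. In this forest the interval~$T(v_j)$
contains~$v_0$, and therefore~$v_1$. The interval~$T(v_{j+1})$ contains~$v_1$,
and therefore~$v_j$. Thus the path from~$v_1$ to~$v_{j+1}$ passes
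through~$v_j$, and $\dist(v_j,v_{j+1})\le s$. This contradicts the kind of
$(v_j,v_{j+1})$.
\end{proof}

\section{Labels and products of powers}
\label{sec:upper}

To colour products, we attach labels to the walks of a stack digraph. Fix
$\lambda$ and~$k$, and a prime $p>2\lambda$ that depends only on~$\lambda$.
Put
\[d=k(p-1),\qquad \kappa=18\lambda d,\qquad M=(24d+4)\lambda.\]
A \emph{change} in a finite or infinite sequence~$x$ is an index~$i$ with
$x_i\ne x_{i+1}$. A \emph{label} is a sequence $x=(x_1,x_2,\dots)$ of elements
of~$\Z_p$ with at most $d$ changes. The set~$X$ of labels is countable, and we
fix finite sets $X_1\subseteq X_2\subseteq\dotsb$ whose union is~$X$. We write
$x'\to_n x$ if $x_i=x'_i+1$ for all but at most $d$ of the indices $i\le n$.

Let $B$ be a stack digraph or a stack forest. The digraph~$B^*$ is defined as
follows.
\begin{itemize}
\item Its vertices are the pairs $(x,W)$, where $W$ is a directed walk of~$B$
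with $M$ vertices, and $x\in X_v$ for the last vertex~$v$ of~$W$.
\item For every directed walk $(t_0,\dots,t_M)$ of~$B$, there is an arc from
the vertex $(x',(t_0,\dots,t_{M-1}))$ to the vertex $(x,(t_1,\dots,t_M))$
whenever $x'\to_{\kappa\mu(t_M)}x$.
\end{itemize}
Sending $(x,W)$ to the last vertex of~$W$ is a homomorphism $B^*\to B$. In
particular $B^*$ is acyclic.

We shall colour a pair of vertices of~$B^*$ by reading the label of one along
the walk of the other. The next lemma colours the words obtained in this way.
If a word is nearly constant at the start, its prevailing letter serves as the
colour. Otherwise the drift of its changes serves as a clock, which we build
by the usual Ces\`aro averaging.

\begin{lemma}
\label{lem:clock}
Let $e$, $r$, $L$ be positive integers with $r\ge18e$ and $L\ge(24d+4)r$, and
let $b\in\Z_p\setminus\{0\}$. Let $H$ be the digraph whose vertices are the
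words in~$\Z_p^L$ with at most $d$ changes, with an arc $(z,z')$ whenever
$z'_i=z_{i+r}+b$ for all but at most $e$ of the indices $i\le L-r$. Then
$\chi(H)\le p+3$.
\end{lemma}

\begin{proof}
Let $R=24d$. For $0\le t\le R$ let $J_t=\{tr+1,\dots,(t+4)r\}$, and let
$\alpha_t(z)$ be the largest proportion of~$J_t$ on which $z$ takes a single
value.

If $\alpha_0(z)>2/3$, colour $z$ by its most frequent value~$\gamma$ on~$J_0$.
An out-neighbour~$z'$ of~$z$ takes the value $\gamma+b$ at more than
$8r/3-r-e>4r/3$ positions of~$J_0$. So if also $\alpha_0(z')>2/3$, then the
colour of~$z'$ is $\gamma+b\ne\gamma$.

It remains to colour the words with $\alpha_0(z)\le2/3$ with three colours.
Put
\[\psi_t(z)=\min\{1,\,3(1-\alpha_t(z))\},\qquad
\theta(z)=\sum_{t=0}^{R-1}\Bigl(1-\frac tR\Bigr)\psi_t(z).\]
Let $(z,z')$ be an arc with $\alpha_0(z)\le 2/3$, so that $\psi_0(z)=1$. Every
position lies in at most four of the sets~$J_t$, and $\psi_t(z)=0$ if $z$ is
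constant on~$J_t$. Hence $\sum_t\psi_t(z)\le4d$, and
\[\theta(z)-\sum_{t=0}^{R-1}\Bigl(1-\frac tR\Bigr)\psi_{t+1}(z)
=\psi_0(z)-\frac1R\sum_{t=1}^{R}\psi_t(z)\in\Bigl[\frac56,1\Bigr].\]
For $t<R$, let $e_t$ be the number of indices $i\in J_t$ with
$z'_i\ne z_{i+r}+b$. Then $|\alpha_t(z')-\alpha_{t+1}(z)|\le e_t/(4r)$ and
$\sum_te_t\le4e$. Therefore
\[\sum_{t=0}^{R-1}|\psi_t(z')-\psi_{t+1}(z)|\le\frac{3e}r\le\frac16.\]
It follows that $2/3\le\theta(z)-\theta(z')\le4/3$. So the integers
$\lfloor3\theta(z)/2\rfloor$ and $\lfloor3\theta(z')/2\rfloor$ differ by $1$
or~$2$, and their residues modulo~$3$ give the required colouring.
\end{proof}

\begin{lemma}
\label{lem:product}
Let $B$ be a stack digraph, let $G=B^*$, and let $a$, $b$ be distinct nonzero
integers with $|a|,|b|\le\lambda$. Then
$\chi(G^{(a)}\times G^{(b)})\le8p+6$.
\end{lemma}

\begin{proof}
For a vertex $((x,U),(y,V))$ of the product, let $u$ and~$v$ be the last
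vertices of $U$ and~$V$. Since the roles of $a$ and~$b$ can be exchanged, it
suffices to colour the vertices with $u\le v$ using $4p+3$ colours.

If $u\le v$ and $u\not\preceq v$, then $u$ and~$v$ are incomparable
under~$\preceq$. In this case let $w=w(u,v)$ be the least ancestor of~$v$ that
is not an ancestor of~$u$. The descendants of~$w$ form an interval that begins
with~$w$, contains~$v$ and misses~$u$; so $u<w$. We distinguish four classes
of vertices:
\begin{align*}
&(1)\quad u\in T(v); &&(2)\quad u\preceq v,\ u\notin T(v);\\
&(3)\quad u\not\preceq v,\ w\in T(v); &&(4)\quad u\not\preceq v,\ w\notin T(v).
\end{align*}
Each class gets its own set of colours. Consider an arc from
$((x,U),(y,V))$ to a vertex $((x',U'),(y',V'))$ of the same class, with last
vertices $u'$ and~$v'$. Then $(u,u')$ is an arc of~$B^{(a)}$ and $(v,v')$ is an
arc of~$B^{(b)}$. Put $\bar v=\max\{v,v'\}$, so that $v,v'\in T(\bar v)$. Note
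that $p$ divides none of $a$, $b$, $a-b$.

\emph{Class} (1). Use the colour $\dist(u,v)$ modulo~$p$. The vertices
$u,u',v,v'$ all lie in the tree~$T(\bar v)$. Comparing their distances
to~$\bar v$ gives $\dist(u',v')=\dist(u,v)+b-a$.

\emph{Class} (2). Use the distance from~$u$ to the root of its tree in~$F_v$,
modulo~$p$. The path joining $u$ and~$u'$ lies in~$F_{\bar v}$, so they belong
to the same tree of~$F_{\bar v}$. This tree is not~$T(\bar v)$, since the
vertex among $u,u'$ that is paired with~$\bar v$ is outside~$T(\bar v)$. Hence
it precedes~$T(\bar v)$, and it is a tree of both $F_v$ and~$F_{v'}$. The two
colours thus differ by~$a$.

In the other two classes we have $w(u,v)=w(u',v')$. To see this, put
$u_0=\min\{u,u'\}$ and $v_0=\min\{v,v'\}$. If $u_0\preceq v_0$, then
$u\preceq v$ or $u'\preceq v'$, which is not the case. In the same way
$v_0\not\preceq u_0$. Replacing two incomparable vertices by descendants does
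not change~$w$, so both values equal $w(u_0,v_0)$.

\emph{Class} (3). Use the colour $\dist(w,v)$ modulo~$p$. We have
$\dist(w,v')=\dist(w,v)+b$.

\emph{Class} (4). The last tree~$T(\bar v)$ of~$F_{\bar v}$ does not contain
the vertex~$w$ of this forest, so $\mu(\bar v)>w$. The vertices $(y,V)$ and
$(y',V')$ are joined in~$G$ by a directed path with $|b|$ arcs. All the walks
occurring on this path end in~$T(\bar v)$, so their last vertices~$t$ satisfy
$\mu(t)>w$. By the definition of the arcs of~$G$,
\begin{equation}
\label{eq:labels}
y'_i=y_i+b\quad\text{for all but at most $\lambda d$ of the indices
$i\le\kappa w$.}
\end{equation}
Associate with each vertex~$t$ of~$B$ the block of indices
$(t-1)\kappa+1,\dots,t\kappa$. Let $z$ be the subsequence of~$y$ formed by the
blocks of the $M$ vertices of~$U$, read forwards if $a>0$ and backwards if
$a<0$. This is a word of length $L=M\kappa$ with at most $d$ changes. Define
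$z'$ in the same way from $y'$ and~$U'$.

All vertices of $U$ and~$U'$ are smaller than~$w$, and $U'$ is the walk~$U$
shifted by $a$ places. So~\eqref{eq:labels} shows that $(z,z')$ is an arc of
the digraph~$H$ of Lemma~\ref{lem:clock}, with $e=\lambda d$ and
$r=|a|\kappa$. These parameters satisfy the hypotheses of that lemma, by the
choice of $\kappa$ and~$M$. Thus class~(4) admits a homomorphism to~$H$, and it
is $(p+3)$-colourable.
\end{proof}

\section{Large chromatic number}
\label{sec:lower}

We keep the parameters of Section~\ref{sec:upper}, and we look for a stack
digraph~$B$ with $\chi(B^*)>k$. The topological input is the following theorem
of Dold~\cite{Dold} (see also~\cite[Section~6.2]{Mat}). If $\Z_p$ acts freely
on finite simplicial complexes $E$ and~$S$, where $E$ is $(d-1)$-connected and
$\dim S\le d-1$, then there is no equivariant continuous map $E\to S$.

\begin{lemma}
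\label{lem:dold}
For every mapping $K:X\to[k]$ there is a label~$x$ such that, for every~$n$,
some label~$x'$ satisfies $x'\to_nx$ and $K(x')=K(x)$.
\end{lemma}

\begin{proof}
Let $E$ be the join of $d+1$ copies of~$\Z_p$; it is $(d-1)$-connected. A
point $\xi\in E$ consists of weights $\tau_0,\dots,\tau_d\ge0$ with sum~$1$
and of a value $\gamma_i\in\Z_p$ for each~$i$ with $\tau_i>0$. Adding~$1$ to
all the values defines a generator~$\omega$ of a free action of~$\Z_p$. We
give $E$ an invariant metric.

Cut $(0,1]$ into consecutive half-open intervals of lengths
$\tau_0,\dots,\tau_d$, and let $x(\xi)_t$ be the value~$\gamma_i$ of the
interval that contains $1/(t+1)$. Then $x(\xi)$ is a label, and
$x(\omega\xi)_t=x(\xi)_t+1$. At most $d$ of the numbers $1/(t+1)$ are endpoints
of the intervals. So, for given $\xi$ and~$n$, every point~$\xi'$ sufficiently
close to~$\omega^{-1}\xi$ satisfies $x(\xi')\to_nx(\xi)$.

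Let $E_i=\{\xi:K(x(\xi))=i\}$ for $i\in[k]$. Let $f_i(\xi)$ be the distance
from~$\xi$ to~$E_i$, or~$0$ if $E_i$ is empty. We claim that all the~$f_i$ are
constant on the orbit of some point~$\xi$. Otherwise, project the vector
$(f_i(\omega^r\xi))_{i\in[k],\,r\in\Z_p}$ to the subspace on which the sum
over~$r$ vanishes for each~$i$, and normalise. This gives an equivariant map
to a sphere of dimension $k(p-1)-1=d-1$. The action on this sphere is free
because $p$ is prime, so Dold's theorem is contradicted.

For such a point~$\xi$, choose $i$ with $\xi\in E_i$. Then
$f_i(\omega^{-1}\xi)=0$, so $E_i$ has points arbitrarily close
to~$\omega^{-1}\xi$. The label $x=x(\xi)$ is as required.
\end{proof}

We now set up the on-line game. A \emph{history} is a pair $\pi=(F,c)$, where
$F$ is a stack forest and $c$ is a proper $k$-colouring of~$F^*$. We say that
a stack digraph~$B$ \emph{continues $F$ beyond~$N$} if $F$ is an induced
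subgraph of~$B$, all other vertices of~$B$ are larger than~$N$ and larger than
the vertices of~$F$, and each vertex of~$F$ is an ancestor of all larger
vertices. In this case $F^*$ is an induced subgraph of~$B^*$.

A history $(F,c)$ is \emph{doomed} if for every~$N$ there is a stack
digraph~$B$ that continues $F$ beyond~$N$ and is such that $c$ does not extend
to a proper $k$-colouring of~$B^*$. Otherwise it is \emph{alive}. Our aim is
to show that the empty history is doomed.

\begin{lemma}
\label{lem:alive}
Let $(F,c)$ be alive, where $F$ has $h$ roots, and let $0\le i\le h$. Then
there is an alive history $(F',c')$ such that $c'$ extends~$c$, and $F'$
arises from~$F$ by adding a new largest vertex with arcs from the $i$ largest
roots.
\end{lemma}

\begin{proof}
Let $N$ witness that $(F,c)$ is not doomed, and form $F'$ with a new vertex
$v>N$. Let $c_1,\dots,c_q$ be the proper $k$-colourings of~$F'^*$ that
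extend~$c$. Suppose that all the histories $(F',c_l)$ are doomed.

Choose successively stack digraphs $B_1,\dots,B_q$ such that $B_l$
continues~$F'$ beyond all the vertices used so far, and $c_l$ does not extend
to~$B_l^*$. Let $B$ be the union of $F',B_1,\dots,B_q$, ordered by the union
of their orders; here $F'$ is ordered as a chain. Then $B$ is a stack digraph
that continues $F$ beyond~$N$, and every $B_l^*$ is an induced subgraph
of~$B^*$. An extension of~$c$ to~$B^*$ would restrict to some~$c_l$ on~$F'^*$,
and would thus extend $c_l$ to~$B_l^*$. So $c$ does not extend, contrary to
the choice of~$N$.
\end{proof}

\begin{prop}
\label{prop:large}
There is a stack digraph~$B$ with $\chi(B^*)>k$.
\end{prop}

\begin{proof}
Suppose not, so that the empty history is alive. For histories $\pi=(F,c)$ and
$\pi'=(F',c')$, write $\pi\sqsubseteq\pi'$ if $F$ is an initial segment
of~$F'$, the colouring~$c'$ extends~$c$, and no arc of~$F'$ leads from a vertex
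of~$F$ to a vertex outside~$F$. This is a partial order. If
$\pi\sqsubseteq\pi'$, then the roots of~$\pi$ remain roots in~$\pi'$. By
Lemma~\ref{lem:alive} with $i=0$, no alive history is maximal among the alive
histories.

\medskip
\emph{Types.} Let $W=(t_1,\dots,t_i)$ be a directed walk in a history $(F,c)$,
with $1\le i\le M$, and let $m\le t_i$. We define the \emph{$m$-type}
$\phi_m(W)$ by downward induction on~$i$. If $i=M$, it is the mapping
$X_m\to[k]$ given by $x\mapsto c(x,W)$. If $i<M$, it is the set
\[\phi_m(W)=\{\phi_m(t_0,t_1,\dots,t_i):(t_0,t_1)\text{ is an arc of }F\}.\]
For given $m$ and~$i$ there are finitely many possible types, and types do not
change when the history is extended.

For an alive history~$\pi$, let $A_m(\pi)$ be the set of all types
$\phi_m(v)$, where $v\ge m$ is the largest vertex of an alive history
$\pi'\sqsupset\pi$. This set can only shrink as $\pi$ grows. Starting from the
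empty history~$\pi_0$, choose an alive $\pi_m\sqsupset\pi_{m-1}$ for which
$|A_m(\pi_m)|$ is least, and put $A_m=A_m(\pi_m)$. Then
\begin{equation}
\label{eq:stable}
A_m(\pi)=A_m\qquad\text{for every alive $\pi\sqsupseteq\pi_m$.}
\end{equation}
The history~$\pi_m$ has at least $m$ vertices, so all vertices added after it
exceed~$m$. Let $n_j$ be the least vertex of~$\pi_{j+1}$ that is not
in~$\pi_j$.

\medskip
\emph{Saturated vertices.} Let $1\le j<m$. Applying~\eqref{eq:stable} once for
each element of~$A_m$, we extend $\pi_m$ to an alive history
$\pi\sqsupseteq\pi_m$ in which every element of~$A_m$ is the $m$-type of a root
outside~$\pi_m$. By Lemma~\ref{lem:alive} we can then add a vertex~$s_{jm}$
with arcs from all the roots outside~$\pi_j$. We obtain an alive history
$\pi_{jm}\sqsupset\pi_j$ with the following properties:
\begin{itemize}
\item[(a)] $\mu(s_{jm})=n_j$;
\item[(b)] every element of~$A_m$ is the $m$-type of an in-neighbour
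of~$s_{jm}$ that exceeds~$m$;
\item[(c)] $\phi_r(s_{jm})\in A_r$ for all $r\le j$.
\end{itemize}
Here (c) holds because $\pi_{jm}\sqsupset\pi_r$. From now on, everything
indexed by~$jm$ is taken in the history~$\pi_{jm}$, whose colouring we denote
by~$c_{jm}$.

\medskip
\emph{Limits.} Fix a non-principal ultrafilter~$\U$ on the positive integers.
A statement holds for \emph{almost all} $(j,m)$ if for $\U$-most~$j$ it holds
for $\U$-most~$m$. A function of $(j,m)$ with finitely many values takes one
value for almost all $(j,m)$; we call this value its \emph{limit}.

Put $t^0_{jm}=s_{jm}$. We construct directed walks
$(t^M_{jm},\dots,t^1_{jm},t^0_{jm})$ such that, for $1\le i\le M$ and all
$j<m$,
\begin{equation}
\label{eq:limit}
\phi_m(t^i_{jm},\dots,t^1_{jm})=\Phi^i_m,
\end{equation}
where $\Phi^i_r$ denotes the limit of $\phi_r(t^{i-1}_{jm},\dots,t^0_{jm})$ for
each fixed~$r$.

By~(c), we have $\Phi^1_r\in A_r$ for every~$r$. So by~(b) we can choose an
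in-neighbour $t^1_{jm}>m$ of~$s_{jm}$ that satisfies~\eqref{eq:limit} for
$i=1$. Suppose that the vertices $t^i_{jm}$ have been chosen for some $i<M$;
then the limits $\Phi^{i+1}_r$ are defined. By the definition of types,
\[\phi_r(t^i_{jm},\dots,t^0_{jm})\in\phi_r(t^{i-1}_{jm},\dots,t^0_{jm})\]
whenever $m\ge r$, and hence $\Phi^{i+1}_r\in\Phi^i_r$ for every~$r$. Together
with~\eqref{eq:limit} this gives
$\Phi^{i+1}_m\in\phi_m(t^i_{jm},\dots,t^1_{jm})$. Therefore $t^i_{jm}$ has an
in-neighbour $t^{i+1}_{jm}$ that satisfies~\eqref{eq:limit} for $i+1$.

\medskip
\emph{A monochromatic arc.} Let
\[W^-_{jm}=(t^M_{jm},\dots,t^1_{jm}),\qquad
W^+_{jm}=(t^{M-1}_{jm},\dots,t^0_{jm}),\]
and for $x\in X$ let $K(x)$ be the limit of $c_{jm}(x,W^+_{jm})$. Then
$\Phi^M_r$ is the restriction of~$K$ to~$X_r$. So~\eqref{eq:limit} says that
\[c_{jm}(x',W^-_{jm})=K(x')\qquad\text{for all $j<m$ and $x'\in X_m$.}\]
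Let $x$ be the label given by Lemma~\ref{lem:dold}. Choose $j$ such that
$c_{jm}(x,W^+_{jm})=K(x)$ for $\U$-most~$m$. Next choose $x'$ with
$x'\to_{\kappa n_j}x$ and $K(x')=K(x)$. Finally choose one of those~$m$ so
large that $m>j$ and $x,x'\in X_m$. By~(a), there is an arc from
$(x',W^-_{jm})$ to $(x,W^+_{jm})$. Both its ends have colour~$K(x)$, although
$c_{jm}$ is a proper colouring. This is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constr}]
Take $B$ from Proposition~\ref{prop:large}, and let $G=B^*$. Then $G$ is
acyclic and $\chi(G)>k$. Since $G\to B$, we have
$\rho_j(G^{(s)})\to\rho_j(B^{(s)})$, so (i) follows from
Lemma~\ref{lem:root}. Part~(ii) is Lemma~\ref{lem:product}. Both bounds depend
only on~$\lambda$.
\end{proof}

\section{Adjoint functors that respect chromatic numbers}
\label{sec:functors}

Let $\Psi$ be defined by a pattern $\{P,(Q,q_1,q_2)\}$. The \emph{diagram} of
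the pattern is a digraph on~$V(Q)$, possibly with parallel arcs, whose arcs
have weights in~$\Z^2$. It consists of
\begin{itemize}
\item the arcs of~$Q$, each of weight $(0,1)$;
\item a \emph{link} from $q_2(u)$ to $q_1(u)$ of weight $(1,0)$, for every
vertex~$u$ of~$P$.
\end{itemize}
The weight of an oriented walk is the sum of the weights of its arcs, where
arcs traversed backwards count negatively. The weights of the closed walks in
a connected component~$D$ of the diagram form a subgroup~$\Lambda_D$
of~$\Z^2$. We call the pattern \emph{uniform} if there is an integer~$m$ such
that every~$\Lambda_D$ is contained in $\Z\cdot(1,0)$ or in $\Z\cdot(1,m)$.
Each~$\Lambda_D$ is generated by the weights of the fundamental cycles of a
spanning tree of~$D$, so uniformity can be tested in polynomial time.

\begin{exa}
For the arc graph, $P$ is a single arc, $Q$ is the path $0\to1\to2$, and the
links lead from~$1$ to~$0$ and from~$2$ to~$1$. The only group is
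$\Z\cdot(1,1)$, so the pattern is uniform. If $Q$ is instead the path
$0\to1\to2\to3$ and $q_1$, $q_2$ select its first and last arcs, we get the
second functor studied in~\cite{FT:Tree}. It is uniform with $m=2$.

The natural pattern for $G\times G^{(-1)}$ has two components, with groups
$\Z\cdot(1,1)$ and $\Z\cdot(1,-1)$. The one for~$\rho_2$ has the single group
$\Z\cdot(2,1)$. Neither is uniform.
\end{exa}

\begin{theorem}
\label{thm:main}
For a functor~$\Psi$ defined by a pattern, the following are equivalent:
\begin{itemize}
\item[(1)] $\Psi$ respects chromatic numbers;
\item[(2)] there are integers $n\ge0$ and~$m$ such that
$(\delta^nG)^{(m)}\to\Psi G$ for every digraph~$G$;
\item[(3)] the pattern is uniform.
\end{itemize}
If $\Psi K_3$ has no loop, then the integer~$m$ in~(2) is $1$ or~$-1$.
\end{theorem}

We prove the implication from (1) to~(3) in a slightly stronger form.

\begin{prop}
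\label{prop:nonuniform}
For every finite family of non-uniform patterns there are a constant~$C'$ and
acyclic digraphs~$G'$ of arbitrarily large chromatic number such that
$\chi(\Psi G')\le C'$ for all the functors~$\Psi$ defined by these patterns.
\end{prop}

\begin{proof}
We claim that the diagram of a non-uniform pattern contains one of the
following:
\begin{itemize}
\item[(a)] a closed walk of weight $(0,s)$ with $s\ne0$;
\item[(b)] a closed walk of weight $(j,s)$, where $j\ge2$ does not divide~$s$;
\item[(c)] two closed walks of weights $(j,ja)$ and $(j,jb)$, where $j\ge1$
and $a$, $b$ are distinct nonzero integers.
\end{itemize}
Indeed, suppose that there is no walk of type (a) or~(b). Then every nonzero
element of every~$\Lambda_D$ has the form $(j,ja)$ with an integer~$a$. Two
elements of the same group have the same~$a$, since otherwise an integer
combination of them would be of type~(a). As the pattern is not uniform, two
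distinct nonzero values of~$a$ occur. Repeating or reversing the corresponding
walks gives~(c).

Choose such walks for each pattern of the family, and let $\lambda$ bound
their numbers of arcs. Take $C$ and~$G$ from Theorem~\ref{thm:constr}, and put
$G'=\delta^{2\lambda}G$. This digraph is acyclic, and by Lemma~\ref{lem:log}
its chromatic number can be made arbitrarily large. Consider one
functor~$\Psi$, and put $Y=\delta^{2\lambda+1}(\Psi G')$. By
Lemma~\ref{lem:log} again, it suffices to bound $\chi(Y)$ in terms
of~$\lambda$.

Fix a witness for every arc of~$\Psi G'$. A vertex~$y$ of~$Y$ then gives
homomorphisms $g_{-\lambda},\dots,g_\lambda:Q\to G'$ with
$g_t\circ q_2=g_{t+1}\circ q_1$. Consider one of the chosen closed walks, say
with base vertex~$z$ and weight $(j,s)$. Let $v_t(y)\in V(G)$ be the middle
of~$g_t(z)$. If $(y,y')$ is an arc of~$Y$, then $v_t(y')=v_{t+1}(y)$.

Follow the closed walk with a counter~$t$, which starts at~$0$ and records the
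first coordinate of the weight traversed so far. At each stage apply~$g_t$ to
the current vertex. Crossing a link does not change the image. Crossing an arc
of~$Q$ moves the image along an arc of~$G'$ in the same direction. We obtain
an oriented walk in~$G'$ from $g_0(z)$ to~$g_j(z)$, with at most $\lambda$
arcs and with algebraic length~$s$. By Lemma~\ref{lem:middle},
\[(v_0(y),v_j(y))\text{ is an arc of }G^{(s)}.\]

In case~(a), this is impossible because $G$ is acyclic; so $Y$ is empty. In
case~(b), the mapping $y\mapsto(v_0(y),\dots,v_{j-1}(y))$ is a homomorphism
from~$Y$ to~$\rho_j(G^{(s)})$; so $\chi(Y)\le C$. In case~(c), the
mappings~$v_0$ of the two walks together form a homomorphism
$Y^{(j)}\to G^{(ja)}\times G^{(jb)}$. As $|ja|,|jb|\le\lambda$, we get
$\chi(Y^{(j)})\le C$, and Lemma~\ref{lem:log} bounds~$\chi(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{(1) $\Rightarrow$ (3):} This follows from
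Proposition~\ref{prop:nonuniform}.

\textbf{(3) $\Rightarrow$ (2):} For each component~$D$ choose
$m_D\in\{0,m\}$ with $\Lambda_D\subseteq\Z\cdot(1,m_D)$. The functional
$(j,s)\mapsto s-m_Dj$ vanishes on the closed walks of~$D$. Hence there is a
mapping $h:V(Q)\to\Z$ that increases by one along every arc of~$Q$ and
satisfies
\[h(q_2(u))=h(q_1(u))+m_D\qquad\text{whenever $q_1(u)\in D$.}\]
After adding a constant, we may assume that its values lie in
$\{0,\dots,n\}$ for some~$n$.

Let $G$ be a digraph. If $\delta^nG$ is empty, there is nothing to prove.
Otherwise fix a vertex $\bar w=(\bar w_0,\dots,\bar w_n)$ of~$\delta^nG$. For
each vertex $w=(w_0,\dots,w_n)$ of~$\delta^nG$, define a homomorphism
$g_w:Q\to G$ by putting, for $z\in D$,
\[g_w(z)=\begin{cases}
w_{h(z)}&\text{if $m_D\ne0$,}\\
\bar w_{h(z)}&\text{if $m_D=0$.}
\end{cases}\]
If $(w,w')$ is an arc of~$(\delta^nG)^{(m)}$, then $w'_i=w_{i+m}$ whenever both
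indices lie in $\{0,\dots,n\}$. It follows that
$g_w\circ q_2=g_{w'}\circ q_1$. So $g_w$ witnesses an arc from $g_w\circ q_1$
to $g_{w'}\circ q_1$, and $w\mapsto g_w\circ q_1$ is the required
homomorphism.

\textbf{(2) $\Rightarrow$ (1):} This follows from Lemma~\ref{lem:log}.

Finally, $K_3$ has closed directed walks of every length other than~$1$, and
hence so does~$\delta^nK_3$. If $m\ne\pm1$, then $(\delta^nK_3)^{(m)}$ has a
loop, and so does~$\Psi K_3$.
\end{proof}

We can now answer the question of Foniok and Tardif.

\begin{cor}
\label{cor:FT}
Let $\Psi$ be defined by a pattern. Suppose that there are unbounded functions
$\alpha,\beta:\mathbb N\to\mathbb N$ such that
$\alpha(\chi(G))\le\chi(\Psi G)\le\beta(\chi(G))$ for all loopless
digraphs~$G$. Then there is an~$n$ such that either $\delta^nG\to\Psi G$ for
all~$G$, or $\delta^n(G^{(-1)})\to\Psi G$ for all~$G$.
\end{cor}

\begin{proof}
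A digraph with $\chi(G)\ge k$ has a subgraph of chromatic number exactly~$k$,
or it has a loop, in which case $\Psi G$ has one too. Either way
$\chi(\Psi G)\ge\alpha(k)$. Thus $\Psi$ respects chromatic numbers. The upper
bound shows that $\Psi K_3$ has no loop. Apply Theorem~\ref{thm:main}, noting
that $(\delta^nG)^{(-1)}$ is isomorphic to~$\delta^n(G^{(-1)})$.
\end{proof}

The second alternative cannot be omitted. If $\delta^nG\to G^{(-1)}$ held for
all~$G$, then so would $\delta^nG\to G\times G^{(-1)}$, contrary to
Corollary~\ref{cor:three}. The restriction to patterns cannot be omitted
either. In~\cite{FT:Thin}, a right adjoint~$R$ is only required to have a
partner~$L$ such that $H\to RG$ if and only if $LH\to G$.

\begin{exa}
Let $\eta(t)=1+\log^*t$.\footnote{Here $\log^*t$ is the least number of
applications of~$\log_2$ that bring $t$ down to at most~$1$.} For an acyclic
digraph~$G$ whose longest directed path has $t$ arcs, put
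$RG=G\times K_{\eta(t)}$. For all other digraphs, and for the empty one, put
$RG=G$. For a non-empty loopless digraph~$H$, let $LH$ be the disjoint union
of~$H$ and a directed path with $t$ arcs, where $t$ is least with
$\chi(H)\le\eta(t)$. For all other~$H$ put $LH=H$. Then $H\to RG$ if and only
if $LH\to G$.

Clearly $\chi(RG)\le\chi(G)$. If $G\times K_l$ has an $(l-1)$-colouring, then
its restrictions to the sets $\{v\}\times V(K_l)$ differ for adjacent
vertices~$v$, so $\chi(G)\le(l-1)^l$. Since $t\ge\chi(G)-1$, it follows that
$R$ respects chromatic numbers. On the other hand, the transitive
tournament~$\vec T_N$ satisfies $\chi(R\vec T_N)\le\eta(N)$. By
Lemma~\ref{lem:log}, this is smaller than $\chi((\delta^n\vec T_N)^{(m)})$ for
any fixed $n$ and~$m$, once $N$ is large. So $R$ satisfies the hypotheses of
the original problem, but not its conclusion, even up to reversal.
\end{exa}

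We conclude this section with undirected graphs. Let $P$ and~$Q$ be loopless
graphs. An \emph{orientation} of the pattern $\{P,(Q,q_1,q_2)\}$ is a choice
of orientations of $P$ and~$Q$ for which $q_1$ and~$q_2$ remain
homomorphisms.

\begin{cor}
\label{cor:graphs}
Let $\Psi$ be defined by a pattern of loopless graphs. Then $\chi(\Psi G)$
tends to infinity with~$\chi(G)$, as $G$ ranges over graphs, if and only if
some orientation of the pattern is uniform. If this is the case and $\Psi K_3$
has no loop, then there is an~$n$ such that $\delta^nG\to\Psi G$ for every
graph~$G$.
\end{cor}

\begin{proof}
Let $\Psi_o$ be the functor defined by an orientation~$o$. For a graph~$G$ we
have $\Psi_oG=\Psi G$ and $G^{(-1)}=G$. So if some orientation is uniform, the
assertions follow from Theorem~\ref{thm:main}.

Suppose that none is. Apply Proposition~\ref{prop:nonuniform} to the family of
all orientations, and let $\bar G$ be the underlying graph of one of the
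resulting digraphs~$G'$. Homomorphisms to~$\bar G$ pull back the
orientation~$G'$. Split the vertices of~$\Psi\bar G$ according to the
orientation they induce on~$P$. Within each class, split the arcs according to
the orientation that a witness induces on~$Q$. Each part is a subgraph of
some~$\Psi_oG'$, and the number of parts depends only on the pattern. Hence
$\chi(\Psi\bar G)$ is bounded, whereas $\chi(\bar G)$ is arbitrarily large.
\end{proof}

\section{Concluding comments}

All functors defined by patterns preserve tree duality~\cite{FT:Tree}. We have
seen that chromatic numbers behave quite differently: a pattern respects them
only when a power of an iterated arc graph accounts for it. In particular, no
pattern has a guaranteed lower bound that tends to infinity as slowly as
$\log^*\chi(G)$ and cannot be improved. Such behaviour does occur among
adjoints of the homomorphism order.

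For a uniform pattern that creates no loops, the minimum of $\chi(\Psi G)$ over
the digraphs with $\chi(G)=k$ lies between an iterated logarithm of~$k$ and a
power of~$k$. We do not know whether it is always polynomially related to a
single iterate of the logarithm. For some functors applied to transitive
tournaments, the number of logarithms was determined in~\cite{AKRR}.

The proof of Proposition~\ref{prop:large} gives no useful bound on the size of
our digraphs. It would be interesting to have small explicit digraphs~$G$ of
large chromatic number with $\chi(G\times G^{(-1)})=3$.

Finally, patterns can be defined between any two categories of relational
structures. It remains open which patterns turn hypergraphs of large chromatic
number into digraphs of large chromatic number, and whether this is decidable.

\end{document}
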